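# Online Convex Optimization with Moving Comparators and Indicator Switching Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online convex optimization in which the learner pays a fixed fee whenever it changes its decision, and is compared with an arbitrary sequence of points of path length $P$. We give a polynomial-time algorithm, *Sloth*, whose regret in dimension $d$, fees included, is $O(\sqrt{dT(1+P)})$ for all $P$ at once. This improves the previous bound of $\tilde O(T^{2/3}(1+P)^{1/3})$, removes its smoothness assumption, and answers a question of Mhaisen and Iosifidis (2026). A multiscale variant, not known to be efficient, and a lower bound together determine the minimax regret as a function of horizon, path length, dimension and fee, up to a factor of $O(\sqrt{\log T})$.

## 1 INTRODUCTION

Models of online learning differ in how they treat change. The benchmark may be a single decision, which suits a stable environment, or a sequence of decisions, which suits a drifting one. The learner may be free to revise its decision, or it may be charged for doing so. If there is a charge, it may grow with the size of the revision, or it may be the same for every revision.

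This paper combines a drifting benchmark with a fixed charge. On each round $t=1,\dots,T$, the learner picks a point $x_t$ in a convex set $K\subset\mathbb R^d$ and then observes a convex loss function $f_t$. It pays $f_t(x_t)$, and it pays a fee $\lambda\ge0$ if $x_t\neq x_{t-1}$. Such a fee is called an *indicator switching cost*. It is the natural model for redeploying a predictor or recertifying a controller, where a small adjustment takes as much work as a large one. The adversary is oblivious, meaning that it fixes all the losses in advance.

The *regret* against a comparator sequence $u_1,\dots,u_T\in K$ is

$$\mathrm{Reg}=\mathbb E\left[\sum_{t=1}^T f_t(x_t)+\lambda\sum_{t=2}^T\mathbf 1\{x_t\ne x_{t-1}\}\right]-\sum_{t=1}^T f_t(u_t).$$

We want to bound it in terms of the *path length* $P=\sum_{t<T}\|u_{t+1}-u_t\|$. Without fees, the optimal rate is $\sqrt{T(1+P)}$. With fees the comparison is lopsided: the comparator can move slightly on every round and keep $P$ small, while a learner that imitates it pays about $\lambda T$. Mhaisen and Iosifidis (2026) proved a bound of $\tilde O(T^{2/3}(1+P)^{1/3})$ for smooth losses, and left open whether $\tilde O(\sqrt{T(1+P)})$ can be achieved.

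We show that it can, using an algorithm that we call *Sloth* (**S**ampling **L**azily fr**O**m **TH**e work function). Define

$$\Gamma_\kappa(M)=\sqrt{TM}+\min\left\{T,\ \sqrt{\lambda\kappa TM},\ (\lambda T^2M)^{1/3}\right\}.$$

Without knowing $P$, Sloth has regret at most $13\,\Gamma_\kappa(1+P)$ (Theorem 6). Here $\kappa=d$ for a version that can be implemented in polynomial time, and $\kappa=O(\sqrt d\log T)$ for a multiscale version. No algorithm can guarantee less than $\Gamma_{\sqrt d}(1+P)/17$ (Theorem 8). For a unit fee, the minimax regret is therefore $\Theta(\sqrt{T(1+P)})$ in every fixed dimension. Up to a logarithm, it grows as $d^{1/4}$ until it reaches $T^{2/3}(1+P)^{1/3}$.

The algorithm has two tiers. Suppose first that $P$ is known. We charge the comparator a price $\Lambda$ per unit of movement and record, for each point, the cost of the cheapest comparator that ends there. We then sample a noisy minimizer of this *work function*. At the points that we are likely to sample, the option of moving is worth almost nothing to the comparator, so the sampling distribution changes about as slowly as it would for a static comparator. Since $P$ is not known, an upper tier chooses among a logarithmic number of prices.

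### 1.1 RELATED WORK

Learning with few switches against a *fixed* comparator was studied by Kalai and Vempala (2005) and Geulen et al. (2010) for linear losses, and by Anava et al. (2015) and Sherman and Koren (2021) for convex losses. Agarwal et al. (2023) obtain regret $\tilde O(\sqrt T+\sqrt d\,T/S)$ with $S$ switches by sampling from strongly log-concave densities. We borrow these densities, the coupling of consecutive distributions, and Kalai and Vempala's device of shifting a perturbation to absorb a new loss. Obliviousness is essential here, since against an adaptive adversary the regret with $S$ switches has order $T/\sqrt S$ (Chen et al., 2020).

Path-length bounds go back to Zinkevich (2003). Zhang et al. (2018) obtained the optimal rate by aggregating a grid of step sizes, and Zhang et al. (2021) extended it to costs proportional to the distance moved. Wang et al. (2026) reduce moving comparators to piecewise constant ones through unbiased random sequences. Such a replacement is free for linear losses. Linearizing a convex loss at the played point, however, makes the losses depend on the learner's randomness, so this route does not settle our problem.

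The closest work is Mhaisen and Iosifidis (2026), who aggregate periodically restarted lazy learners. Besides the bound above, they prove regret $\tilde O(\sqrt{T(1+S)})$ against comparators with $S$ switches, and regret $\tilde O(\sqrt{|I|})$ against a fixed point on every interval $I$. Theorem 6 and Corollary 7 imply both. Our upper tier follows the same pattern as theirs, but our base learners never restart.

Work functions come from competitive analysis. Andrew et al. (2013) minimize a randomly tilted work function on the line. Sellke (2020) averages tilted minimizers in $\mathbb R^d$; see also Argue et al. (2020). These papers control the distance moved, whereas we must control the probability of moving at all.

Gibbs distributions with one temperature per scale appear in Asadi and Abbe (2020), and multiscale entropies are used for task systems by Coester and Lee (2019). Our recursion in Sec. 4 has the form of the Parisi recursion, where gradients are also known to form a martingale (Auffinger and Chen, 2015).

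## 2 PRELIMINARIES

The set $K$ is compact and convex, has nonempty interior and Euclidean diameter at most $1$, and contains the origin. A *loss* is a convex $1$-Lipschitz function on $K$. Additive constants play no role, so we take losses to have values in $[0,1]$. Note that $1+P\le T$. For diameter $D$ and Lipschitz constant $G$, replace $P$ by $P/D$ and $\lambda$ by $\lambda/(GD)$, and multiply the bounds by $GD$. We write $\Pi$ for projection onto $K$.

Let $p,q$ be densities with respect to a common measure, and let $\omega\sim p$. A *lazy step from $p$ to $q$* keeps $\omega$ with probability $\min\{1,q(\omega)/p(\omega)\}$, and otherwise redraws it from the density proportional to $(q-p)_+$. The result has law $q$, and the probability of a redraw is the total variation distance $\mathrm{TV}(p,q)$.

A density has *width $r$* if it is supported on a convex set, where it is proportional to $e^{-\psi}$ with $\psi(x)-\|x\|^2/(2r^2)$ convex. Under such a density, every $L$-Lipschitz function $h$ satisfies (Bobkov and Ledoux, 2000)

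$$\log\mathbb E\,e^{h-\mathbb Eh}\le r^2L^2/2,\qquad \mathrm{Var}(h)\le r^2L^2.\tag{1}$$

If $q'\propto q\,e^{-\eta h}$ with $\eta>0$, the definition of relative entropy gives

$$-\frac1\eta\log\mathbb E_q\,e^{-\eta h}=\mathbb E_qh-\frac1\eta\mathrm{KL}(q\|q').\tag{2}$$

When $q$ has width $r$ and $h$ is $1$-Lipschitz, Eqs. (1) and (2) imply $\mathrm{KL}(q\|q')\le\eta^2r^2/2$.

### 2.1 WHAT BATCHING ACHIEVES

A classical way to save fees is to play in batches (Merhav et al., 2002). Suppose that $1+P\le m$. Cut time into batches of length $B$ with a uniformly random offset, so that the first and last batches may be shorter. Play $y_i$ throughout batch $i$, and set $y_{i+1}=\Pi(y_i-\zeta g_i)$. Here $g_i$ is the sum of the batch's subgradients at $y_i$, each of norm at most $1$. On each round, the probability of a switch is at most $1/B$.

Freezing the comparator within each batch increases its loss by at most $BP$ and does not increase its path length. Telescoping the squared distances to the frozen comparator, as in Zinkevich (2003), bounds the regret without fees by

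$$\frac{1+2P}{2\zeta}+\frac{\zeta BT}{2}+BP.$$

For $\zeta=\sqrt{m/(BT)}$, this is at most $3\sqrt{BTm}$ when $Bm\le T$. When $Bm>T$, the trivial bound $T$ gives the same conclusion. With $B=1+\lfloor(\lambda^2T/m)^{1/3}\rfloor$, the regret including fees is at most

$$3\sqrt{BTm}+\lambda T/B\le3\sqrt{Tm}+4(\lambda T^2m)^{1/3}.\tag{3}$$

We will see that this is optimal in very high dimension. To do better in lower dimension, we use the work function.

### 2.2 THE WORK FUNCTION

Fix a price $\Lambda>0$, and let $\mathcal U$ be the set of convex $\Lambda$-Lipschitz functions on $K$. Given $U\in\mathcal U$ and a loss $f$, we always write

$$W=U+f,\qquad U^+(x)=\min_{y\in K}\big\{W(y)+\Lambda\|x-y\|\big\},\qquad k=W-U^+.\tag{4}$$

The function $U^+$ is $\Lambda$-Lipschitz. It is also convex, being a partial minimum of a jointly convex function. The work functions are defined by $U_0=0$ and $U_t=U_{t-1}^+$, where step $t$ uses the loss $f_t$.

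The value $k(x)$ is what the comparator saves by being allowed a final move to $x$. The first lemma shows that this saving is small near the minimum of any mild perturbation of $U^+$.

**Lemma 1.** *We have $0\le k\le1$. If $\psi-U^+$ is $L$-Lipschitz on $K$ with $L<\Lambda$, then*

$$k(x)\le\frac{\psi(x)-\min_K\psi}{\Lambda-L}\qquad\text{for all }x\in K.$$

*Proof.* Taking $y=x$ in Eq. (4) gives $k\ge0$. Now let $y$ attain the minimum. Since $W$ is $(\Lambda+1)$-Lipschitz,

$$k(x)=W(x)-W(y)-\Lambda\|x-y\|\le\|x-y\|\le1.$$

Also $U^+(y)\le W(y)=U^+(x)-\Lambda\|x-y\|$. Hence $\psi(x)-\psi(y)\ge(\Lambda-L)\|x-y\|\ge(\Lambda-L)k(x)$. $\square$

An *$(a,b)$-rule* assigns to each $U\in\mathcal U$ a distribution $\mu_U$ on $K$ and a number $\Phi(U)$ such that, for all $U,U'\in\mathcal U$ and every loss $f$:

- **(R1)** $\Phi(U')-\Phi(U)\le\max_K(U'-U)$;
- **(R2)** $\mathbb E_{\mu_U}f\le\Phi(U^+)-\Phi(U)+a$;
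- **(R3)** $\mathrm{TV}(\mu_U,\mu_{U^+})\le b$.

Condition (R1) holds whenever $\Phi$ is monotone and satisfies $\Phi(U+c)=\Phi(U)+c$ for constants $c$. Both of our rules have these properties by construction. By (R3), lazy steps let the learner play $x_t\sim\mu_{U_{t-1}}$ while switching with probability at most $b$ per round.

**Lemma 2.** *If $x_t\sim\mu_{U_{t-1}}$ for an $(a,b)$-rule, then every comparator satisfies*

$$\sum_{t=1}^T\big(\mathbb Ef_t(x_t)-f_t(u_t)\big)\le\Lambda(1+P)+aT.$$

*Over any interval $I$, the corresponding sum is at most $\Lambda(2+P_I)+a|I|$, where $P_I$ is the path length within $I$.*

*Proof.* Let $I=[s,e]$. By (R2) and (R1),

$$\sum_{t\in I}\mathbb Ef_t(x_t)\le\max_K(U_e-U_{s-1})+a|I|.$$

Eq. (4) gives $U_t(x)\le U_{t-1}(u_t)+f_t(u_t)+\Lambda\|x-u_t\|$. Iterating this inequality,

$$U_e(x)\le U_{s-1}(u_s)+\sum_{t\in I}f_t(u_t)+\Lambda(P_I+1).$$

Finally, $U_{s-1}(u_s)-U_{s-1}(x)$ is at most $\Lambda$, and is zero when $s=1$. $\square$

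## 3 SOLUTION FOR A FIXED PRICE

We begin with a rule that has the right dependence on $\Lambda$ and can be implemented efficiently. Let $R=\Lambda/4$ and let $\mathbb B$ be the unit ball. For a convex Lipschitz function $F$ on $K$ and a center $z\in\mathbb R^d$, define

$$\phi_F(z)=-\frac1d\log\int_K\exp\left(-d\left[F(x)+\frac R2\|x-z\|^2\right]\right)dx.$$

Let $p_F(x|z)$ be the density on $K$ proportional to the integrand. It has width $1/\sqrt{dR}$. Draw $z$ uniformly from $\mathbb B$ and then draw $x\sim p_F(\cdot|z)$. Let $\pi_F(x,z)$ be the joint density, let $\mu_F$ be the law of $x$, and set $\Phi(F)=\mathbb E\,\phi_F(z)$.

When a loss arrives, the algorithm tries to keep $x$ and to move the hidden center $z$ in its place. The gradient below exists almost surely, because $x_t$ has a density.

---

**Algorithm 1**: Fixed price $\Lambda$

**initialize:** $U_0=0$ and $(x_1,z_1)\sim\pi_{U_0}$

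**for** $t=1,\dots,T$

1. Play $x_t$, observe $f_t$, and form $U_t$ by Eq. (4).
2. Set $z'=z_t+\nabla f_t(x_t)/R$. The pair $(x_t,z')$ has density $\tilde\pi(x,z)=\pi_{U_{t-1}}(x,\,z-\nabla f_t(x)/R)$.
3. Obtain $(x_{t+1},z_{t+1})$ from $(x_t,z')$ by a lazy step from $\tilde\pi$ to $\pi_{U_t}$.

---

**Theorem 3.** *The construction above is a $(4/\Lambda,\,6d/\Lambda)$-rule, and Algorithm 1 switches with probability at most $6d/\Lambda$ per round. Consequently, for every comparator,*

$$\mathrm{Reg}\le\Lambda(1+P)+\frac{(4+6\lambda d)T}{\Lambda}.$$

*Proof.* We treat the two parts of the update in Eq. (4) separately.

*From $U$ to $W$.* Eqs. (1) and (2), with $\eta=d$ and $h=f$, give

$$\phi_W(z)-\phi_U(z)\ge\mathbb E_{p_U(\cdot|z)}f-\frac1{2R}=\mathbb E_{p_U(\cdot|z)}f-\frac2\Lambda.\tag{5}$$

Fix a point $x$ at which $g=\nabla f(x)$ exists, and write

$$\frac1{p_U(x|z)}=\int_K\exp\left(-d\left[U(y)-U(x)+\frac R2\big(\|y-z\|^2-\|x-z\|^2\big)\right]\right)dy.$$

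Replacing $U$ by $W$ and $z$ by $z+g/R$ adds $f(y)-f(x)-\langle g,y-x\rangle$ to the square bracket. This quantity is nonnegative by convexity, so

$$p_W(x\,|\,z+g/R)\ge p_U(x|z).$$

Hence $\tilde\pi\le\pi_W$ almost everywhere on $K\times\mathbb B$. The distance $\mathrm{TV}(\tilde\pi,\pi_W)=\int(\tilde\pi-\pi_W)_+$ is therefore at most the probability that the shifted center leaves $\mathbb B$. Since $\|g\|\le1$,

$$\mathrm{TV}(\tilde\pi,\pi_W)\le\Pr(\|z\|>1-1/R)\le d/R=4d/\Lambda.\tag{6}$$

*From $W$ to $U^+$.* Fix $z\in\mathbb B$. Let $\psi=U^++\frac R2\|\cdot-z\|^2$, with minimum $\psi^*$ attained at $x^*$. In this part, expectations are under $p_{U^+}(\cdot|z)$.

We first show that $\mathbb E\psi-\psi^*\le1$, a standard fact (cf. Kalai and Vempala, 2006). Let $Z(s)=\int_Ke^{-sd(\psi-\psi^*)}$. For $s\ge1$, restricting the integral to $x^*+(K-x^*)/s$ and using convexity gives $Z(s)\ge s^{-d}Z(1)$. Thus $-d(\mathbb E\psi-\psi^*)=(\log Z)'(1)\ge-d$, as claimed.

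The quadratic term in $\psi$ is Lipschitz on $K$ with constant $2R=\Lambda/2$. Lemma 1 therefore gives $\mathbb Ek\le2/\Lambda$. By Eq. (2),

$$\phi_W(z)-\phi_{U^+}(z)\le\mathbb Ek\le2/\Lambda.\tag{7}$$

Since $k\ge0$, we have $p_W\ge e^{-dk}p_{U^+}\ge(1-dk)p_{U^+}$. Integrating over $x$ and averaging over $z$,

$$\mathrm{TV}(\pi_W,\pi_{U^+})\le2d/\Lambda.\tag{8}$$

Averaging Eqs. (5) and (7) over $z$ proves (R2). Eqs. (6) and (8) give $\mathrm{TV}(\tilde\pi,\pi_{U^+})\le6d/\Lambda$, which bounds the switching probability. It also proves (R3), because the $x$-marginal of $\tilde\pi$ is $\mu_U$. Lemma 2 now gives the regret bound. $\square$

If $P$ is known, the best price gives regret at most $2\sqrt{(4+6\lambda d)T(1+P)}$.

## 4 SOLUTION IN HIGH DIMENSION

We now replace the factor $d$ in the switching probability by $\sqrt d$, up to logarithms. Bounds on relative entropy through Eq. (1) involve no dimension, but they require the temperature to match the width of the distribution. No single width suits the work function, which may be flat in one direction and have a kink in another. We therefore sample in stages, halving both the width and the temperature at each stage.

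Fix an integer $J\ge1$ with $\Lambda\le2^J$, and set

$$\varepsilon=\frac{6\sqrt{J(d+2J)}}\Lambda,\qquad\gamma_j=\frac{2^{2-j}}\Lambda,\qquad r_j=\frac{\gamma_j}\varepsilon,\qquad\eta_j=\frac{\varepsilon^2}{\gamma_j}.$$

Then $\eta_jr_j=\varepsilon$ and $\eta_jr_j^2=\gamma_j$. The sum $\alpha=\sum_{j=1}^{J+1}\gamma_j$ lies in $[3/\Lambda,4/\Lambda]$.

For a convex Lipschitz function $F$ on $K$, define functions on $\mathbb R^d$ by

$$V_J^F(y)=\min_{x\in K}\left\{F(x)+\frac{\|x-y\|^2}{2\gamma_{J+1}}\right\}$$

and, for $j=J,\dots,1$,

$$V_{j-1}^F(y)=-\frac1{\eta_j}\log\int_{\mathbb R^d}\exp\left(-\eta_j\left[V_j^F(x)+\frac{\|x-y\|^2}{2\gamma_j}\right]\right)dx.$$

Let $\xi_F(y)$ be the minimizer in the first definition. Let $q_j^F(\cdot|y)$ be the density proportional to the integrand in the second. Write $Q_F$ for the law of the chain

$$Y_0=0,\qquad Y_j\sim q_j^F(\cdot|Y_{j-1})\quad(j=1,\dots,J).$$

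The multiscale rule takes $\mu_F$ to be the law of $\Pi(Y_J)$, and sets $\Phi(F)=V_0^F(0)$.

The next lemma shows that the chain rarely ends at a point where the slope reaches $\Lambda$.

**Lemma 4.** *Each $V_j^F$ is convex with a $(1/\gamma_{j+1})$-Lipschitz gradient, each $q_j^F(\cdot|y)$ has width $r_j$, and*

$$\nabla V_J^F(y)=\frac{y-\xi_F(y)}{\gamma_{J+1}},\qquad\nabla V_{j-1}^F(y)=\frac{y-\mathbb E[Y_j\mid Y_{j-1}=y]}{\gamma_j}.\tag{9}$$

*Under $Q_F$, the vectors $\theta_j=\nabla V_j^F(Y_j)$ satisfy $\mathbb E\|\theta_J\|\le\Lambda$ and $\Pr(\|\theta_J\|\ge\Lambda)\le4^{-J}$.*

*Proof.* The claims about $V_J^F$ are standard properties of the Moreau envelope. If $V_j^F$ is convex, then $q_j^F(\cdot|y)$ has width $r_j$, because $\eta_j/\gamma_j=1/r_j^2$. Its Gaussian tails justify differentiating under the integral. This gives Eq. (9) and

$$\nabla^2V_{j-1}^F(y)=\frac1{\gamma_j}\left(I-\frac{\mathrm{Cov}(Y_j\mid Y_{j-1}=y)}{r_j^2}\right).$$

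By Eq. (1), this matrix lies between $0$ and $I/\gamma_j$. The first assertion follows by downward induction.

The gradient of the density $q_j^F(\cdot|y)$ integrates to zero, so

$$\mathbb E\big[\theta_j+(Y_j-Y_{j-1})/\gamma_j\mid Y_{j-1}\big]=0.$$

Together with Eq. (9), this shows that $(\theta_j)$ is a martingale, and that $\mathbb E[Y_j-Y_{j-1}]=-\gamma_j\theta_0$. Hence

$$\mathbb E\,\xi_F(Y_J)=\mathbb E[Y_J-\gamma_{J+1}\theta_J]=-\alpha\theta_0.$$

The left side belongs to $K$, so $\|\theta_0\|\le1/\alpha\le\Lambda/3$.

Let $N=\theta_J-\theta_0$. The function $\langle v,\nabla V_j^F(\cdot)\rangle$ is $(\|v\|/\gamma_{j+1})$-Lipschitz, and $r_j/\gamma_{j+1}=2/\varepsilon$. Applying Eq. (1) conditionally at each stage gives

$$\mathbb Ee^{\langle v,N\rangle}\le e^{\sigma^2\|v\|^2/2}\quad\text{for all }v,\qquad\sigma^2=\frac{4J}{\varepsilon^2}=\frac{\Lambda^2}{9(d+2J)}.$$

In particular $\mathbb E\|N\|^2\le d\sigma^2\le\Lambda^2/9$, which proves the bound on $\mathbb E\|\theta_J\|$. Averaging the last display over $v\sim\mathcal N(0,I/(2\sigma^2))$ gives $\mathbb Ee^{\|N\|^2/(4\sigma^2)}\le2^{d/2}$. By Markov's inequality,

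$$\Pr(\|\theta_J\|\ge\Lambda)\le\Pr(\|N\|\ge2\Lambda/3)\le2^{d/2}e^{-(d+2J)}\le4^{-J}.\qquad\square$$

**Theorem 5.** *The multiscale construction is a $\big(7/\Lambda,\ 6J\sqrt{d+2J}/\Lambda\big)$-rule.*

*Proof.* Let $F$ be either $U$ or $U^+$, and put $\Delta_j=V_j^W-V_j^F$. By definition,

$$q_j^W(\cdot|y)\propto q_j^F(\cdot|y)\,e^{-\eta_j\Delta_j},\qquad\Delta_{j-1}(y)=-\frac1{\eta_j}\log\mathbb E_{q_j^F(\cdot|y)}e^{-\eta_j\Delta_j}.$$

Let $D_j$ be the expectation under $Q_F$ of $\mathrm{KL}\big(q_j^F(\cdot|Y_{j-1})\,\|\,q_j^W(\cdot|Y_{j-1})\big)$. Summing Eq. (2) over the stages, and using the chain rule for relative entropy, we get

$$\Phi(W)-\Phi(F)+\sum_{j=1}^J\frac{D_j}{\eta_j}=\mathbb E_{Q_F}\Delta_J(Y_J),\qquad\mathrm{KL}(Q_F\|Q_W)=\sum_{j=1}^JD_j.\tag{10}$$

*The case $F=U$.* We show by downward induction that every $\Delta_j$ is $1$-Lipschitz. Adding the strong convexity inequalities for the two problems that define $\xi_U=\xi_U(y)$ and $\xi_W=\xi_W(y)$ gives

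$$\|\xi_U-\xi_W\|^2/\gamma_{J+1}\le f(\xi_U)-f(\xi_W)\le\|\xi_U-\xi_W\|.$$

Thus $\|\xi_U-\xi_W\|\le\gamma_{J+1}$, and $\|\nabla\Delta_J\|\le1$ by Eq. (9).

Suppose that $\Delta_j$ is $1$-Lipschitz. For $s\in[0,1]$, the density proportional to $q_j^U(\cdot|y)e^{-s\eta_j\Delta_j}$ has width $r_j$, since $(1-s)V_j^U+sV_j^W$ is convex. Let $X$ have this density and let $v$ be a unit vector. By Cauchy–Schwarz and Eq. (1),

$$\left|\frac{\partial}{\partial s}\mathbb E\langle v,X\rangle\right|=\eta_j\left|\mathrm{Cov}\big(\langle v,X\rangle,\Delta_j(X)\big)\right|\le\eta_jr_j^2=\gamma_j.$$

So the means of $q_j^U(\cdot|y)$ and $q_j^W(\cdot|y)$ are within distance $\gamma_j$. Eq. (9) gives $\|\nabla\Delta_{j-1}\|\le1$, completing the induction.

It follows from Eqs. (1) and (2) that $D_j\le\varepsilon^2/2$. Hence $D_j/\eta_j\le\gamma_j/2$ and

$$\mathrm{KL}(Q_U\|Q_W)\le J\varepsilon^2/2.\tag{11}$$

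Evaluating the objective of $V_J^U(y)$ at $\xi_W$ gives $\Delta_J(y)\ge f(\xi_W)\ge f(\xi_U)-\gamma_{J+1}$. Since $\Pi$ is nonexpansive and fixes $K$, we also have $\|\Pi(Y_J)-\xi_U(Y_J)\|\le\gamma_{J+1}\|\theta_J\|$. Eq. (10) and Lemma 4 now yield

$$\mathbb E_{\mu_U}f\le\Phi(W)-\Phi(U)+\alpha+\gamma_{J+1}\Lambda\le\Phi(W)-\Phi(U)+\frac6\Lambda,\tag{12}$$

where we used $\gamma_{J+1}\Lambda=2^{1-J}\le2/\Lambda$.

*The case $F=U^+$.* Fix $y$, and write $\xi=\xi_{U^+}(y)$ and $\theta=\nabla V_J^{U^+}(y)$. Since $W=U^++k$, we have $0\le\Delta_J(y)\le k(\xi)\le1$. The optimality condition for $\xi$ says that it minimizes $U^+-\langle\theta,\cdot\rangle$ over $K$. If $\|\theta\|<\Lambda$, Lemma 1 therefore gives $k(\xi)=0$. By Lemma 4,

$$\mathbb E_{Q_{U^+}}\Delta_J(Y_J)\le4^{-J}.$$

In the first identity of Eq. (10), the difference $\Phi(W)-\Phi(U^+)$ and all the terms $D_j/\eta_j$ are nonnegative. As $\eta_j\le\eta_J$ and $\Lambda\le2^J$, we conclude that

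$$\Phi(W)-\Phi(U^+)\le4^{-J}\le\frac1\Lambda,\qquad\mathrm{KL}(Q_{U^+}\|Q_W)\le\eta_J4^{-J}\le\frac{\varepsilon^2}4.\tag{13}$$

Eqs. (12) and (13) prove (R2). Pinsker's inequality, applied to Eqs. (11) and (13), gives

$$\mathrm{TV}(Q_U,Q_{U^+})\le\frac{\varepsilon\sqrt J}2+\frac\varepsilon{\sqrt8}\le\varepsilon\sqrt J=\frac{6J\sqrt{d+2J}}\Lambda.$$

The point $\Pi(Y_J)$ is a fixed function of the chain, so (R3) follows. $\square$

For example, the price $\Lambda=\sqrt{T/(1+P)}$ gives regret at most $8\sqrt{T(1+P)}$ before fees, with $\tilde O(\sqrt{dT(1+P)})$ switches in expectation.

## 5 SOLUTION TO THE GENERAL PROBLEM

It remains to remove the knowledge of $P$. Set $J=\lceil\log_2(2T)\rceil$. For the efficient version of Sloth, let $\kappa=d$ and use Algorithm 1. For the multiscale version, let $\kappa=\min\{d,\,J\sqrt{d+2J}\}$ and use whichever rule attains the minimum. Considering $d\ge J$ and $d<J$ separately shows that this $\kappa$ is at most $J\sqrt{3d}$. In both versions we have a $(7/\Lambda,6\kappa/\Lambda)$-rule for every $\Lambda\le T$.

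Consider a guess $m\ge1$. Say that a learner has *value* $c+\lambda bT$ for this guess if it switches with probability at most $b$ per round, and its regret before fees is at most $c\ge0$ whenever $1+P\le m$. There are three candidates:

1. A learner that never moves has value $T$.
2. Batching has value at most the right side of Eq. (3).
3. The rule with $\Lambda=\sqrt{(7+6\lambda\kappa)T/m}$ has value $2\Lambda m=2\sqrt{(7+6\lambda\kappa)Tm}$. We discard it if $\Lambda>T$, since the first candidate is then better.

For $i=1,\dots,J$, let base learner $i$ be the best candidate for $m_i=2^{i-1}$, and let $b_i$ be its bound on the switching probability. Its value is at most $\min\{T,6\Gamma_\kappa(m_i)\}$. In particular, $\lambda b_i\le1$.

Sloth chooses among the base learners with lazy exponential weights. If $\lambda>T$, it instead never moves.

---

**Algorithm 2**: Sloth

**initialize:** $\beta=1/\sqrt{(1+\lambda)T}$, probabilities $w_{1,i}\propto2^{-i}$ for $i\le J$, and $i_1\sim w_1$

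**for** $t=1,\dots,T$

1. Get $x_{t,i}$ from each base learner. Play $x_{t,i_t}$, observe $f_t$, and pass it to all base learners.
2. For each $i$, draw a fresh independent sample $y_{t,i}$ from the marginal law of $x_{t,i}$. Set $\ell_{t,i}=f_t(y_{t,i})+\lambda b_i$.
3. Set $w_{t+1,i}\propto w_{t,i}\,e^{-\beta\ell_{t,i}}$.
4. Obtain $i_{t+1}$ from $i_t$ by a lazy step from $w_t$ to $w_{t+1}$.

---

**Theorem 6.** *For every sequence of losses and every comparator of path length $P$, Sloth satisfies*

$$\mathrm{Reg}\le13\,\Gamma_\kappa(1+P).$$

*Proof.* Write $M=1+P$. If $\lambda>T$, the regret is at most $T\le\Gamma_\kappa(M)$. Assume from now on that $\lambda\le T$.

Since $\ell_{t,i}\in[0,2]$, we have $w_{t+1,i}\ge e^{-2\beta}w_{t,i}$. The index therefore changes with probability at most $2\beta$ per round. Sloth switches only if the index changes or the selected base learner switches. The index sequence is independent of the base learners' realized points, and $w_t$ is independent of the samples $y_{t,i}$. Thus the expected cost of Sloth, fees included, is at most

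$$\sum_{t=1}^T\mathbb E\langle w_t,\ell_t\rangle+2\lambda\beta T.\tag{14}$$

This is at most $2T+2\sqrt{\lambda T}\le4T$. If $\lambda M>T$, then $\Gamma_\kappa(M)\ge T$ and we are done.

Suppose that $\lambda M\le T$, and choose $i$ with $M\le m_i<2M$. Then $w_{1,i}\ge2^{-i}\ge1/(4M)$. The exponential weights bound for losses in $[0,2]$ (Cesa-Bianchi and Lugosi, 2006, Chapter 2) gives

$$\sum_t\langle w_t,\ell_t\rangle\le\sum_t\ell_{t,i}+\frac{\log(4M)}\beta+\frac{\beta T}2.$$

The quantity $\sum_t(\mathbb E\ell_{t,i}-f_t(u_t))$ is at most the value of base learner $i$. Combining this with Eq. (14),

$$\mathrm{Reg}\le6\Gamma_\kappa(m_i)+\big(\log(4M)+2\big)\sqrt{(1+\lambda)T}\le6\sqrt2\,\Gamma_\kappa(M)+4\sqrt{(1+\lambda)TM}.$$

Because $\lambda M\le T$ and $\kappa\ge1$, each of the three terms in the minimum defining $\Gamma_\kappa(M)$ is at least $\sqrt{\lambda TM}$. Hence $\sqrt{(1+\lambda)TM}\le\Gamma_\kappa(M)$, and the theorem follows. $\square$

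Appendix A implements the version with $\kappa=d$ in polynomial time, at an additive cost of $1$ in the regret.

A different upper tier gives a guarantee on every interval. We use a result of Daniely and Mansour (2019), in the form given by Mhaisen and Iosifidis (2026, Lemma 11). For $J$ experts with losses in $[0,2]$, one can choose weights online so that, on every interval $I=[s,e]$,

$$\sum_{t\in I}\langle w_t,\ell_t\rangle+\lambda\sum_{t=s+1}^e\mathrm{TV}(w_{t-1},w_t)\le\min_i\sum_{t\in I}\ell_{t,i}+O\left(\sqrt{(1+\lambda)|I|\log(2JT)}\right).$$

**Corollary 7.** *There is an algorithm whose regret on every interval $I$, including fees for switches within $I$, is*

$$O\left(\sqrt{(1+\lambda d)|I|(1+P_I)}+\sqrt{(1+\lambda)|I|\log(2T)}\right).$$

*Proof.* Let $c=4+6\lambda d$. In Algorithm 2, use the weights just described, and let base learner $i$ be Algorithm 1 with price $\Lambda_i=2^{i-1}c$. Then $\lambda b_i\le1$. By the argument for Eq. (14), it suffices to bound $\sum_{t\in I}(\mathbb E\ell_{t,i}-f_t(u_t))$ for one $i$. Lemma 2 and Theorem 3 bound it by

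$$\min\big\{2|I|,\ \Lambda_i(2+P_I)+c|I|/\Lambda_i\big\}.$$

If $\Lambda^*=\sqrt{c|I|/(2+P_I)}$ is at least $c$, some $\Lambda_i$ is within a factor of two of it, and we use the second term. Otherwise $|I|<c(2+P_I)$, and we use the first. Either way the bound is at most $3\sqrt{c|I|(2+P_I)}$. $\square$

We finish by showing that Theorem 6 is nearly tight. We take the familiar construction of repeated random signs (see, e.g., Altschuler and Talwar, 2018) and apply it to one coordinate at a time.

**Theorem 8.** *Let $K$ be the ball of radius $1/2$ about the origin, and let $1\le M\le T$. For every algorithm there are losses and a comparator with $1+P\le M$ such that $\mathrm{Reg}\ge\Gamma_{\sqrt d}(M)/17$.*

*Proof.* Let $m=\lfloor M\rfloor$. Suppose that the positive integers $B$ and $s$ satisfy

$$s\le d,\qquad B-1\le\lambda\sqrt s,\qquad msB\le T.\tag{15}$$

Put $r=1/(2\sqrt s)$ and $n=\lfloor T/(msB)\rfloor\ge T/(2msB)$. Divide time into $m$ epochs, each epoch into $s$ phases, and each phase into $n$ batches of length $B$. Leftover rounds have zero loss. Each batch receives an independent uniform sign $\tau$. In phase $i$, the loss throughout the batch is $|x^{(i)}-\tau r|$, where $x^{(i)}$ is the $i$th coordinate.

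Consider one batch. Let $\bar x$ be the $i$th coordinate of the learner's first point in the batch, clipped to $[-r,r]$. It is independent of $\tau$, and the first loss is at least $r-\tau\bar x\in[0,2r]$. If the learner does not switch within the batch, it pays at least $B(r-\tau\bar x)$. If it does switch, it pays at least $r-\tau\bar x+\lambda$. This is again at least $B(r-\tau\bar x)$, since $\lambda\ge2r(B-1)$. The expected cost of a batch is therefore at least $Br$.

Let the comparator be constant on each epoch. For $i\le s$, its $i$th coordinate is $r$ times a majority sign of phase $i$, and its other coordinates are zero. It lies in $K$ and has path length at most $m-1$. Its loss in a phase is $Br(n-|\sum\tau|)$, where the sum is over the $n$ signs of that phase. Khintchine's inequality (Szarek, 1976) states that $\mathbb E|\sum\tau|\ge\sqrt{n/2}$. Hence, for some realization of the signs,

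$$\mathrm{Reg}\ge msBr\sqrt{n/2}\ge\tfrac14\sqrt{mBT}.$$

Now let $B^*=\min\{T/m,\ \lambda\sqrt d,\ (\lambda^2T/m)^{1/3}\}$, so that $\Gamma_{\sqrt d}(m)=\sqrt{mT}\,(1+\sqrt{B^*})$. If $B^*<2$, take $B=s=1$. Otherwise take $B=\lfloor B^*/2\rfloor$ and $s=\lceil(B/\lambda)^2\rceil$. In that case $s\le d$, $B\le\lambda\sqrt s$, and

$$sB\le B^3/\lambda^2+B\le T/(8m)+T/(2m).$$

In both cases Eq. (15) holds and $B\ge\max\{1,B^*/4\}$. Thus $1+\sqrt{B^*}\le3\sqrt B$, and the regret is at least $\Gamma_{\sqrt d}(m)/12$. Since $m\ge M/2$, this is at least $\Gamma_{\sqrt d}(M)/17$. $\square$

## 6 DISCUSSION

We have shown that, in fixed dimension, a constant fee for every change of decision does not affect the order of the optimal path-length regret. In general, the minimax regret lies between constant multiples of $\Gamma_{\sqrt d}$ and $\Gamma_\kappa$, whose ratio is $O(\min\{d^{1/4},\sqrt{\log(2T)}\})$. For a unit fee, the rate $T^{2/3}(1+P)^{1/3}$ is optimal once $d\ge(T/(1+P))^{2/3}$.

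Some questions remain. Can the multiscale rule be implemented in polynomial time? Its definition nests $J$ integrals, and our efficient guarantee has $\kappa=d$. Is the logarithm in the multiscale bound necessary? Can the work function be replaced by a summary that does not require access to all past losses?

## A POLYNOMIAL-TIME IMPLEMENTATION

We implement Sloth with $\kappa=d$ in the usual oracle model. The set $K$ has a separation oracle and contains a ball of known radius $\rho$ about the origin. Past losses have value and subgradient oracles. We use real arithmetic. We also treat the value of a convex program as exact, since the ellipsoid method computes $n$ digits of it in time polynomial in $n$ and the size of the program. Recall that we only need the case $\lambda,\Lambda\le T$.

Unrolling Eq. (4) expresses $U_t(x)$ as a convex program in $td$ variables:

$$U_t(x)=\min_{y_1,\dots,y_t\in K}\ \sum_{s=1}^t\big(f_s(y_s)+\Lambda\|y_{s+1}-y_s\|\big),\qquad y_{t+1}=x.$$

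For $z\in\mathbb B$, we can therefore evaluate the integrand that defines $p_{U_t}(\cdot|z)$. It is log-concave, and its logarithm varies by $O(dT)$ over $K$. For such a function, the algorithms of Lovász and Vempala (2006) draw a sample within total variation distance $\delta$. They also estimate the integral within a factor of $1\pm\delta$ with probability at least $1-\delta$. Both take time polynomial in $d$, $T$, $1/\rho$ and $1/\delta$.

To carry out the redraw in a lazy step from $p$ to $q$, repeatedly sample $\omega\sim q$ and accept it with probability $(1-p(\omega)/q(\omega))_+$. A redraw occurs with probability $\mathrm{TV}(p,q)$ and then takes $1/\mathrm{TV}(p,q)$ trials in expectation. A lazy step thus uses at most one trial in expectation.

Over a whole run, the copies of Algorithm 1 and their fresh samples $y_{t,i}$ use $O(TJ)$ operations in expectation. Each operation either draws from some $\pi_{U_t}$ or flips a coin whose bias is determined by a density ratio. That ratio is explicit apart from two integrals of the kind above, so each operation can be simulated within total variation distance $O(\delta)$. The batching learners and the upper tier are implemented directly. A fresh sample from a batching learner is obtained by rerunning it with a new offset.

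Stop the simulation after $1/\delta$ operations, and never move afterwards. Couple it with the exact algorithm, one operation at a time. A union bound and Markov's inequality show that the two runs agree except with probability $O(TJ\delta)$. The total cost of any run lies in $[0,(1+\lambda)T]$. Taking $\delta$ to be a sufficiently small constant multiple of $1/((1+\lambda)T^2J)$ therefore changes the regret by at most $1$, and the running time is polynomial in $d$, $T$ and $1/\rho$.
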